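\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Col}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathrm v}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\inc}{inc}

\begin{document}

\title[Optimal boundary regularity in plane elasto-plasticity]{Optimal boundary regularity in plane elasto-plasticity with kinematic hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev regularity up to the boundary in quasi-static elasto-plasticity with linear kinematic hardening in two dimensions. Near both the Dirichlet and the Neumann boundary, the stress, the plastic strain and the displacement gradient have $s$ derivatives in $L^2$ for every $s<1$, uniformly in time. The best published exponent was $3/5-\delta$. The endpoint $s=1$ fails: for every isotropic von Mises material there are loads, smooth in time and with square integrable body forces, for which the stress is not in $W^{1,2}$ near a flat part of the boundary. We also show that the accumulated plastic strain lies in every $L^q$, $q<\infty$, and that the time derivatives have $1/2-\delta$ spatial derivatives up to the boundary.
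\end{abstract}

\maketitle

\section{Introduction}

In elasto-plasticity with linear hardening, the stress has one square integrable derivative in the interior of the body. Bul\'{\i}\v{c}ek, Frehse and Specovius-Neugebauer \cite{BFS} proved that $3/5-\delta$ of this derivative survives at the boundary, and they left the optimal regularity as an open problem. We solve this problem for kinematic hardening in the plane.

\subsection{Physical background}
The body occupies a bounded domain $\mO\subset\R^2$ of class $\mathcal C^{1,1}$. The unknowns are the displacement $u$, the symmetric stress $\sigma$ and a plastic variable $p\in\R^m$. With $\eps(u)=\sym\nabla u$, and a dot for the time derivative, the material law is
\begin{equation}\label{law}
\begin{gathered}
\eps(u)=\bA\sigma+Bp,\qquad \beta:=B^T\sigma-Hp\in K,\\
\dot p\cdot(\beta-b)\ge0\quad\text{for all }b\in K .
\end{gathered}
\end{equation}
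The compliance $\bA$ and the hardening matrix $H$ are constant, symmetric and positive definite. The constant linear map $B$ sends $p$ to the plastic strain. The yield set is
\[
K=\{b\in\R^m:\ \operatorname{dist}(b,K_0)\le\kappa\},
\]
where $\kappa>0$ and $K_0\ni0$ is compact and convex.

The two-dimensional \emph{von Mises model} of \cite{BFS} is the case where $K_0=\{0\}$, $p$ is a trace-free symmetric matrix and $B$ is the inclusion. Then $Hp$ is the deviator of the back stress. The plane stress and plane strain reductions of the three-dimensional von Mises model also have the form \eqref{law}.

\subsection{Weak formulation of the problem and the main results}
Let $\partial\mO_D\neq\emptyset$ and $\partial\mO_N$ be disjoint, relatively open sets whose closures cover $\partial\mO$. Let $\mathcal V$ be the space of fields in $W^{1,2}(\mO;\R^2)$ vanishing on $\partial\mO_D$. The loads are encoded in a symmetric field $\sigma_0$ and a displacement $u_0$ with
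\begin{equation}\label{data}
\begin{gathered}
\sigma_0\in W^{1,1}(0,T;W^{1,2}(\mO)),\qquad u_0\in W^{1,1}(0,T;W^{2,2}(\mO)),\\
\eps(u_0(0))=\bA\sigma_0(0),\qquad B^T\sigma_0(0)\in K .
\end{gathered}
\end{equation}
The body force is $-\operatorname{div}\sigma_0$, and $\sigma_0$ also prescribes the traction on $\partial\mO_N$.

\begin{Def}
A solution is a triple $(u,\sigma,p)\in W^{1,1}(0,T;W^{1,2}\times L^2\times L^2)$ that satisfies \eqref{law} almost everywhere, $p(0)=0$, and, for all $t$,
\[
u-u_0\in\mathcal V,\qquad \int_\mO(\sigma-\sigma_0)\cdot\eps(\varphi)\,dx=0\quad\text{for all }\varphi\in\mathcal V .
\]
\end{Def}

There is exactly one solution, and it is Lipschitz in time if the data are \cite{Jo,HR}. For a continuous path $w$ in a Hilbert space, let $[w]_I$ be its increment over an interval $I$, and put
\[
|w|_\vv^2:=\sup_t|w(t)|^2+\sup\sum_i|[w]_{I_i}|^2 .
\]
The last supremum runs over all partitions of $[0,T]$.

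\begin{Theorem}[Regularity]\label{T1}
Assume \eqref{data}. Let $\mO'\subset\mO$ be an open set whose closure does not meet $\overline{\partial\mO_D}\cap\overline{\partial\mO_N}$. Then $\mathcal Y=(\sigma,p,\nabla u)$ satisfies, for every $s\in(0,1)$,
\[
\int_{\mO'}\int_{\mO'}\frac{|\mathcal Y(\cdot,x)-\mathcal Y(\cdot,x')|_\vv^2}{|x-x'|^{2+2s}}\,dx\,dx'<\infty .
\]
In particular,
\[
\sigma,\ p,\ \nabla u\in L^\infty(0,T;W^{s,2}(\mO'))\qquad\text{for every }s<1 .
\]
Moreover, $\int_0^T|\dot p|\,dt\in L^q(\mO')$ for every $q<\infty$.
\end{Theorem}

\begin{Theorem}[Failure of the endpoint]\label{T2}
Consider the von Mises model with any isotropic $\bA$ and $H=\hh\,\mathrm{Id}$, $\hh>0$. Let $\partial\mO_N$ contain a straight segment with midpoint $x_*$. Then there are data
\[
\sigma_0\in\mathcal C^\infty([0,T];W^{1,2}(\mO)),\qquad u_0\in\mathcal C^\infty([0,T];W^{2,2}(\mO)),
\]
vanishing at $t=0$, such that for all $t\ge 3T/4$ and all discs $\mathcal B$ centred at $x_*$,
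\[
\sigma(t)\notin W^{1,2}(\mO\cap \mathcal B).
\]
\end{Theorem}

The data assumed in \cite{BFS} satisfy \eqref{data}, and the data in Theorem~\ref{T2} satisfy the assumptions of \cite{BFS}. So the two theorems identify the optimal regularity in that class. They also lead to a better exponent for the rates, where \cite{BFS} has $1/5-\delta$.

\begin{Col}\label{C}
Consider the von Mises model. In addition to \eqref{data}, let $\|\sigma_{0D}(0)\|_\infty<\kappa$, where $D$ denotes the deviator, and
\[
(\sigma_0,\nabla u_0)\in W^{2,\infty}(0,T;L^2)\cap W^{1,\infty}(0,T;W^{1,2}).
\]
Then $\dot\sigma,\dot p,\nabla\dot u\in L^2(0,T;W^{s,2}(\mO'))$ for every $s<1/2$.
\end{Col}

Interior $W^{1,2}$ regularity of the stress goes back to Seregin \cite{Se}, and the interior half derivative of the rates to Frehse and Specovius-Neugebauer \cite{FS}. At the boundary, tangential derivatives are known to exist, and the difficulty lies in the normal direction. There the exponent was raised from $1/3-\delta$ (Alber and Nesenenko \cite{AN}) to $1/2-\delta$ (Knees \cite{Kn}), $1/2$ (Frehse and L\"obach \cite{FL}) and $3/5-\delta$ \cite{BFS}. These results hold in three dimensions as well. We take three ideas from this literature: the tangential difference quotient estimate, the comparison of the pointwise flow rule at different depths \cite{AN}, and the trade of time regularity for normal regularity \cite{BFS}.

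The new ingredient is a use of the nonnegative term produced by differencing the flow rule. If its average over a small square is small, then plastic flow at some points forces most of their neighbours close to the same part of the yield surface. The spatial fluctuation of $p$ then cannot oscillate much in time (Lemma~\ref{coh}). This time regularity in turn improves the bound for the nonnegative term (Lemma~\ref{diss}), and the two steps can be iterated up to the exponent one. The counterexample rests on a geometric phase. When the stress turns along the yield circle, a boundary wave keeps its energy, but its modes slowly drift out of phase.

The dimension is used in Lemmas~\ref{acc} and~\ref{diss}. We do not treat three dimensions, purely isotropic hardening or viscous approximations. We also do not decide whether $W^{1,2}$ regularity can fail for data that are $\mathcal C^\infty$ in space.

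\section{Tangential estimates and variation in time}

By scaling we take $\kappa=1$. Theorem~\ref{T1} is invariant under changes of the time variable, so we may assume that the data are Lipschitz in time in the norms of \eqref{data}.

\subsection{Local form of the equations}
The theorem is local, and we give the proof near a boundary point. Near an interior point the proof is the same, with squares in place of the rectangles below and with everything concerning the flat side omitted.

Write the boundary as a graph and flatten it by subtracting the graph function from the second coordinate. This preserves area, and the Jacobian matrix $\mathsf G=\mathsf G(x_1)$ is Lipschitz. After a dilation we work in $U_1$, where
\[
U_{r,\rho}=(-r,r)\times(0,\rho),\qquad U_r=U_{r,r}.
\]
The flat side $\{x_2=0\}$ lies entirely in the Dirichlet part or entirely in the Neumann part. In the new variables put
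\[
v=u-u_0,\qquad S=(\sigma-\sigma_0)\mathsf G^T,\qquad Z=(\nabla v,p).
\]
Then $\operatorname{div}S=0$, and $v=0$ or $Se_2=0$ on the flat side. Moreover, $Z\in W^{1,\infty}(0,T;L^2)$, $Z(0)=0$ and
\begin{equation}\label{M}
(S,-\beta)=M(x_1)Z+f,\qquad f\in W^{1,\infty}(0,T;W^{1,2}(U_1)).
\end{equation}
Here $f$ collects the data, and $M$ is the symmetric Lipschitz matrix of the quadratic form
\[
(F,p)\mapsto\bA^{-1}(\sym(F\mathsf G)-Bp)\cdot(\sym(F\mathsf G)-Bp)+Hp\cdot p .
\]
This form dominates $|\sym(F\mathsf G)|^2+|p|^2$. In particular, it is uniformly positive definite on pairs $(a\otimes e_2,p)$. Define
\begin{equation}\label{g}
g=(\partial_1v,Se_2),\qquad \tilde g=(\partial_2v,-Se_1),\qquad\text{so that}\quad \partial_2g=\partial_1\tilde g .
\end{equation}
We solve the equation for $Se_2$ in \eqref{M} for $\partial_2v$. This shows that $Z$ is a linear function of $(g,p,f)$ with Lipschitz coefficients depending only on $x_1$, and that
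\begin{equation}\label{A}
\beta=\Gamma(x_1)(g,f)-A(x_1)p .
\end{equation}
The matrices $\Gamma$ and $A$ are Lipschitz. Being a Schur complement, $A$ is symmetric and uniformly positive definite.

Let $\Pi$ be the projection onto $K_0$, and let $n(b)=b-\Pi b$ and $\lambda=|\dot p|$. The map $n$ is $1$-Lipschitz and $|n|\le1$ on $K$. The flow rule says that $\dot p=\lambda n(\beta)$, with $|n(\beta)|=1$ where $\lambda>0$. Since $n(b)\cdot(\Pi b-k)\ge0$ for $k\in K_0$, we have for all $b\in K$
\begin{equation}\label{n}
\begin{gathered}
\dot p\cdot\beta\ge\lambda,\qquad \dot p\cdot(\beta-b)\ge\lambda(1-n(\beta)\cdot n(b)),\\
n(b)\cdot(\beta-b)\le1-|n(b)| .
\end{gathered}
\end{equation}
We introduce
\[
L(x)=\int_0^T\lambda(t,x)\,dt,\qquad
\cD(x,x')=\int_0^T(\dot p(x)-\dot p(x'))\cdot(\beta(x)-\beta(x'))\,dt .
\]
The integrand of $\cD$ is the sum of the nonnegative term $\dot p(x)\cdot(\beta(x)-\beta(x'))$ and its mirror image. For a probability measure $\nu$ with mean $\langle\cdot\rangle_\nu$, put
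\begin{gather*}
\cD[\nu]=\frac12\iint\cD\,d\nu\,d\nu=\int_0^T\big\langle\dot p\cdot(\beta-\langle\beta\rangle_\nu)\big\rangle_\nu\,dt,\\
V[\nu]=1+\langle L\rangle_\nu+\Var\langle\beta\rangle_\nu ,
\end{gather*}
where $\Var$ is the total variation in time.

In Sections 2 and 3, $h,k,\ell,\rho$ are sufficiently small lengths and $\delta>0$ is arbitrary. The constants in $\lesssim$ do not depend on the lengths. Every estimate on $U_r$ is claimed for all $r<1$, so earlier estimates may be used on slightly larger rectangles. We write $\Delta_\xi F=F(\cdot+\xi)-F$, always with $\xi_2\ge0$.

\subsection{A Hilbert norm in time}
For a continuous path $w$ in a Hilbert space, let $d_j(w)^2$ be the sum of $|[w]_I|^2$ over the $2^j$ dyadic subintervals of $[0,T]$ of generation $j$. Put
\[
|w|_X^2=|w(0)|^2+\sum_{j\ge0}(1+j)^2d_j(w)^2 .
\]
The following estimates are classical in nature (compare the Rademacher--Menshov argument and \cite{Yo}).

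\begin{Lemma}\label{time}
For $w,z\in W^{1,2}(0,T)$ with values in a Hilbert space, and $t\le T$,
\begin{gather*}
|w|_\vv\lesssim|w|_X,\qquad \Big|\int_0^t\dot w\cdot z\Big|\lesssim|w|_\vv|z|_X,\\
|w|_X^2\lesssim|\log h|^3|w|_\vv^2+h^4\|\dot w\|_{L^2(0,T)}^2 .
\end{gather*}
\end{Lemma}

\begin{proof}
Up to its endpoints, every interval is a union of non-overlapping dyadic intervals, at most two from each generation. Minkowski's inequality gives $|w|_\vv\lesssim|w(0)|+\sum_jd_j(w)\lesssim|w|_X$. For the second estimate, stop $w$ at time $t$. The left Riemann sums of generations $j-1$ and $j$ then differ by at most $|w|_\vv d_j(z)$. For the third, use $d_j\le|w|_\vv$ when $2^{-j}\ge h^5$, and $d_j^2\le T2^{-j}\|\dot w\|_{L^2}^2$ otherwise.
\end{proof}

We write
\[
\|F\|_E^2=\int_E|F(\cdot,x)|_X^2\,dx .
\]
Thus $\|F\|_E$ is also the $X$-norm of $F$ as a path in $L^2(E)$. Linear $L^2$ inequalities that hold for initial values and for all increments therefore carry over to $\|\cdot\|_E$. The usual spatial norms are denoted by $\|\cdot\|_q$. We have $\|Z\|_{U_1}+\|f\|_{U_1}+\|\nabla f\|_{U_1}\lesssim1$. Our aim is to prove, for all $s<1$, the properties
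\[
(\mathrm T_s)\quad\|\Delta_{he_1}Z\|_{U_r}\lesssim h^s,\qquad\qquad
(\mathrm R_s)\quad\|\Delta_\xi Z\|_{U_r}\lesssim|\xi|^s .
\]
Each of them implies the same bound for $S,\beta,g,\tilde g$.

\subsection{Tangential estimates}
Write $\Delta=\Delta_\xi$. By \eqref{M},
\[
\Delta(S,-\beta)=M\Delta Z+R,\qquad R=\Delta f+(\Delta M)Z(\cdot+\xi),
\]
and $R$ is $O(|\xi|)$ in $W^{1,\infty}(0,T;L^2)$. Let $\phi$ be a Lipschitz cut-off with compact support in $(-1,1)\times[0,1)$. Assume that $\xi_2=0$ or that $\phi$ vanishes near the flat side. Let $c(t)\in\R^2$, with $c=0$ if the support of $\phi$ meets a Dirichlet side. Testing $\operatorname{div}\Delta S=0$ with $\phi^2(\Delta\dot v-\dot c)$ gives
\begin{equation}\label{E1}
\int\phi^2\big(M\Delta Z\cdot\Delta\dot Z+\Delta\beta\cdot\Delta\dot p\big)
=-\int\Delta S\cdot(\Delta\dot v-\dot c)\otimes\nabla\phi^2-\int\phi^2R\cdot\Delta\dot Z .
\end{equation}
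In the same way, the increments over any time interval satisfy
\begin{equation}\label{E2}
\begin{split}
&\int\phi^2\big(M[\Delta Z]\cdot[\Delta Z]+[\Delta\beta]\cdot[\Delta p]\big)\\
&\qquad=-\int[\Delta S]\cdot[\Delta v-c]\otimes\nabla\phi^2-\int\phi^2[R]\cdot[\Delta Z].
\end{split}
\end{equation}

\begin{Lemma}\label{tan}
Property $(\mathrm T_s)$ holds for $s<1/2$. Moreover, for $r<r'<1$,
\begin{gather}
\int_{U_r}\cD(x,x+he_1)\,dx\lesssim h^2,\label{tanD}\\
\|\Delta_{he_1}Z\|_{U_r}\lesssim\|\Delta_{he_1}p\|_{U_{r'}}+h.\label{ptoZ}
\end{gather}
\end{Lemma}

\begin{proof}
Take $\xi=he_1$, $c=0$ and a fixed $\phi$ equal to one on $U_r$. Both $\Delta v$ and $\Delta\dot v$ are $O(h)$ in $L^2$. Korn's inequality gives
\[
\|\phi\Delta Z\|_2^2\lesssim\int\phi^2M\Delta Z\cdot\Delta Z+\|\Delta v\|_{L^2(\operatorname{supp}\phi)}^2,
\]
and the same holds for increments. Integrate \eqref{E1} in time, and integrate its last term by parts in time. With $y=\sup_t\|\phi\Delta Z\|_2$ we get
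\[
y^2+\int\phi^2\cD(x,x+he_1)\,dx\lesssim hy+h^2 .
\]
This proves \eqref{tanD} and $y\lesssim h$. Hence $d_j(\phi\Delta Z)^2\lesssim\min(2^jh^2,2^{-j})$, which gives $(\mathrm T_s)$ for $s<1/2$. Finally, by \eqref{E2} and the inequalities of Korn and Young, $\|\phi[\Delta Z]\|_2$ is bounded by the $L^2$ norms of $[\Delta p]$, $[\Delta v]$ and $[R]$ on the support of $\phi$. This gives \eqref{ptoZ}.
\end{proof}

\subsection{The accumulated plastic strain}
Fix an even function $0\le\eta\in\mathcal C_c^\infty(-1,1)$ with integral one, positive on $[-\frac12,\frac12]$, and put $\eta_\ell=\ell^{-1}\eta(\cdot/\ell)$. Let $\nu_x$ be the measure with density $\eta_\ell(a)$ on the horizontal segment $\{x+ae_1\}$. We write $\bar F(x)=\langle F\rangle_{\nu_x}$. By \eqref{A},
\begin{equation}\label{Y}
Y:=\bar\beta+A\bar p=\overline{\Gamma(g,f)}+\big(A\bar p-\overline{Ap}\big).
\end{equation}

We use one result from linear elasticity. Let $\mathbb C$ be a constant positive definite elasticity tensor and $F$ a symmetric field. Suppose that, in the original variables, $\mathbb C\eps(\tilde v)+F$ is divergence free and that the homogeneous displacement or traction condition holds on the boundary piece under consideration. Then, for $2\le q<\infty$ and $r<r'<1$,
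\begin{equation}\label{Lq}
\|\nabla\tilde v\|_{L^q(U_r)}\lesssim\|F\|_{L^q(U_{r'})}+\|\tilde v\|_{W^{1,2}(U_{r'})}.
\end{equation}
This is the localized $W^{1,q}$ estimate for the Dirichlet and traction problems in $\mathcal C^1$ domains; see \cite[Section~6]{Sh}.

\begin{Lemma}\label{acc}
For all $q<\infty$ we have $L\in L^q(U_r)$, and the function $x\mapsto V[\nu_x]$ is $O(\ell^{-\delta})$ in $L^q(U_r)$. If $\nu$ is the normalized area on a rectangle in $U_r$ with sides comparable to $\rho$, then $V[\nu]\lesssim\rho^{-\delta}$.
\end{Lemma}

\begin{proof}
Eliminating $p$ from \eqref{law} gives
\[
\eps(u)=(\bA+BH^{-1}B^T)\sigma-BH^{-1}\beta .
\]
Here $\beta$ is bounded, and $W^{1,2}\subset L^q$ in the plane. So \eqref{Lq} bounds $p$ in $L^\infty(0,T;L^q(U_r))$ for all $q<\infty$. The function $p^*=\sup_t|p|$ satisfies $(p^*)^q\le q\int_0^T|p|^{q-1}\lambda\,dt$. By the Cauchy--Schwarz inequality it belongs to every $L^q(U_r)$. So does $L_f=\int_0^T|\dot f|\,dt$.

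Suppose that, for some $q\ge2$, we have $L\in L^q(U_r)$ for all $r<1$. This is true for $q=2$. For measurable $\chi$ with $|\chi(t)|\le1$, apply \eqref{Lq} with $\mathbb C=\bA^{-1}$ to $\tilde v=\int_0^T\chi\dot v\,dt$. It follows that $\int_0^T\chi\dot Z\,dt$ is bounded in $L^q(U_r)$, independently of $\chi$. Choosing $\chi$ as a sign, we obtain for $\psi$ supported in $U_r$
\begin{equation}\label{var}
\Var\int\psi\cdot(Z,f)\,dx\lesssim\|\psi\|_{q/(q-1)} .
\end{equation}
Let $\Phi(x)$ be the part of $\overline{\Gamma(g,f)}(x)$ that contains $g$. Then
\[
\Phi(x)=\frac1\ell\int_0^\ell\big(\Phi-(\ell-y)\partial_2\Phi\big)(x+ye_2)\,dy .
\]
Use $\partial_2g=\partial_1\tilde g$ and integrate by parts in $x_1$. This represents $\Phi(x)$ as the integral of $(g,\tilde g)$ against a function of size $O(\ell^{-2})$ supported in a set of area $2\ell^2$. By \eqref{var} and \eqref{Y},
\begin{equation}\label{varY}
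\Var Y\lesssim\ell^{-2/q}+\bar L_f+\ell\bar L,\qquad \Var\bar\beta\lesssim\ell^{-2/q}+\bar L_f+\bar L .
\end{equation}

Put $D(x)=\cD[\nu_x]+\langle\cD(x,\cdot)\rangle_{\nu_x}$. By \eqref{tanD}, $\int_{U_r}D\lesssim\ell^2$. We use $\lambda\le\dot p\cdot\beta$ and $\int_0^T\dot{\bar p}\cdot A\bar p\,dt\ge0$, and integrate by parts in time:
\begin{align*}
\bar L&\le D+\int_0^T\dot{\bar p}\cdot Y\,dt\lesssim D+\overline{p^*}\,\big(1+\overline{p^*}+\Var Y\big),\\
L&\le D+\int_0^T\dot p\cdot\bar\beta\,dt\lesssim D+p^*\big(1+\Var\bar\beta\big).
\end{align*}
Let $\delta<1/q$. By Chebyshev's inequality, outside a set of measure $O(\ell^{2+2/q})$ we have
\[
D\le\ell^{-2/q},\qquad p^*+\overline{p^*}+\bar L_f\le\ell^{-\delta}.
\]
At such points the term $\ell\,\overline{p^*}\,\bar L$ can be absorbed. We get first $\bar L\lesssim\ell^{-2/q-\delta}$ and then $L\lesssim\ell^{-2/q-2\delta}$. As $\ell$ is arbitrary,
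\[
|\{x\in U_r:\ L>\mu\}|\lesssim\mu^{-(q+1)/(1+q\delta)}\qquad\text{for large }\mu .
\]
Thus $L\in L^{q+1/2}(U_r)$, and by induction $L$ lies in every $L^q(U_r)$. The bounds for $V$ now follow from \eqref{var} and \eqref{varY} with large $q$.
\end{proof}

\subsection{Quadratic variation of fluctuations}
In the next lemma, $\nu$ is any probability measure with $V[\nu]<\infty$ such that the flow rule holds at $\nu$-almost every point.

\begin{Lemma}\label{coh}
Let $\Psi$ be a linear map from $L^1(\nu)$ to a Hilbert space, with norm at most $\Lambda$ and with $\Psi1=0$. Define $w=\Psi p$ and $z=\Psi\beta$ componentwise. Assume that for all time intervals $J$
\begin{equation}\label{hyp}
|[w]_J|^2+|[z]_J|^2\le-C_0[w]_J\cdot[z]_J+\omega(J),
\end{equation}
where $\omega\ge0$ and $\sum_i\omega(J_i)\le\Omega$ for non-overlapping intervals $J_i$. Then, with a constant depending only on $C_0$ and $m$,
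\[
|w|_\vv^2\lesssim\Omega+V[\nu]^2\Big(\Lambda^2\cD[\nu]+\sup_t|w|^2+\sup_t|z|^2\Big).
\]
\end{Lemma}

\begin{proof}
Write $V=V[\nu]$, $b=\langle\beta\rangle$, $N=n(b)$ and $d=\langle\dot p\cdot(\beta-b)\rangle$. By \eqref{n},
\[
\langle\lambda\rangle(1-|N|)\le d,\qquad\big\langle\lambda|n(\beta)-N|^2\big\rangle\le2d .
\]
The function $N\cdot(\beta-b)$ has mean zero and is at most $1-|N|$. So its $L^1(\nu)$ norm is at most $2(1-|N|)$. With $\wedge$ the exterior product in $\R^m$, it follows that
\begin{equation}\label{point}
\begin{gathered}
|\dot w|\lesssim\Lambda\langle\lambda\rangle,\qquad |N\cdot z|\le2\Lambda(1-|N|),\\
|N\wedge\dot w|\lesssim\Lambda\sqrt{\langle\lambda\rangle d}.
\end{gathered}
\end{equation}

Fix a closed interval $I$ and put $\tau=(\int_Id\,dt)^{1/2}$. If $\tau>1/2$, then $|[w]_I|\lesssim\Lambda V\tau$. Otherwise consider the closed set
\[
E=\{t\in I:\ 1-|N(t)|\le\tau\}.
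\]
We have $\int_{I\setminus E}\langle\lambda\rangle\,dt\le\tau$. If $E$ is empty, then $|[w]_I|\lesssim\Lambda\tau$. If not, let $J=[t_1,t_2]$ be the convex hull of $E$, so that $|[w]_I-[w]_J|\lesssim\Lambda\tau$. With $N_i=N(t_i)$ we have
\begin{align*}
N_2\cdot[z]_J&=[N\cdot z]_J-(N_2-N_1)\cdot z(t_1),\\
N_2\wedge[w]_J&=\int_JN\wedge\dot w\,dt+\int_J\dot N\wedge(w-w(t_1))\,dt .
\end{align*}
By \eqref{point}, both expressions are bounded by a constant times
\[
\mathsf e:=\Lambda V\tau+\Big(\int_I|\dot b|\,dt\Big)\sup_t(|w|+|z|).
\]
Since $|N_2|\ge1/2$, we may split the scalar product into its parts parallel and orthogonal to $N_2$. This gives
\[
|[w]_J\cdot[z]_J|\lesssim\mathsf e\,(|[w]_J|+|[z]_J|).
\]
By \eqref{hyp} and Young's inequality, $|[w]_J|^2\lesssim\omega(J)+\mathsf e^2$. Summing over the intervals $I$ of a partition proves the lemma.
\end{proof}

\section{Estimates in the normal direction}

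\subsection{Normal differences of tangential averages}
For $0<k\le\ell$ put
\[
\mathcal C(x)=\iint\cD\,d\nu_x\,d\nu_{x+ke_2}.
\]

\begin{Lemma}\label{normal}
For $0<k\le\ell$, and uniformly in $0<\rho\le r$,
\[
\|\Delta_{ke_2}\bar p\|_{U_{r,\rho}}^2+\int_{U_{r,\rho}}\mathcal C\,dx
\lesssim\ell^{-\delta}\Big(\ell^2+k^2\|\partial_1\bar{\tilde g}\|_{U_{r,\rho+k}}^2\Big).
\]
\end{Lemma}

\begin{proof}
Write $\Delta=\Delta_{ke_2}$. For almost every fixed $x$, put
\[
w=\Delta\bar p(x),\qquad z=\Delta\bar\beta(x),\qquad G=\Delta Y(x)=z+Aw,
\]
and let $\Theta=\cD[\nu_x]+\cD[\nu_{x+ke_2}]$. Expanding the products shows that $\dot w\cdot z$ is the time integrand of $\mathcal C$ minus that of $\Theta$. Both integrands are nonnegative. Since $w(0)=0$, Lemma~\ref{time} gives
\begin{equation}\label{enw}
\sup_t|w|^2+\mathcal C\lesssim\Theta+|w|_\vv|G|_X .
\end{equation}

Apply Lemma~\ref{coh} to $\nu=\frac12(\nu_x+\nu_{x+ke_2})$ and $\Psi F=\Delta\bar F(x)$. Here $\Lambda=2$ and $\cD[\nu]=\frac14(\Theta+\mathcal C)$. As $A$ is positive definite, \eqref{hyp} holds with $\omega(J)=C|[G]_J|^2$. With $V=V[\nu]$, the lemma and \eqref{enw} yield
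\[
|w|_\vv^2+\mathcal C\lesssim V^2\big(\Theta+|G|_X^2+|w|_\vv|G|_X\big),
\]
and hence
\[
|w|_\vv^2+\mathcal C\lesssim V^4\big(\Theta+|G|_X^2\big).
\]
We use this where $V\le\ell^{-\delta/5}$. Elsewhere we use the trivial bound $|w|_\vv^2+\mathcal C\lesssim V^2$. By Lemma~\ref{acc} with large $q$, the integral of $V^2$ over the latter set is $O(\ell^2)$.

By \eqref{tanD}, $\int\Theta\,dx\lesssim\ell^2$. In \eqref{Y}, the coefficients vary by $O(\ell)$ on each segment, and $\|\Delta\bar f\|_{U_r}\lesssim k$. Also, by \eqref{g},
\begin{equation}\label{dg}
\Delta\bar g=\int_0^k\partial_1\bar{\tilde g}(\cdot+ye_2)\,dy .
\end{equation}
Therefore $\|G\|_{U_{r,\rho}}\lesssim\ell+k\|\partial_1\bar{\tilde g}\|_{U_{r,\rho+k}}$. We integrate in $x$, and pass from $|w|_\vv$ to $|w|_X$ by the last inequality of Lemma~\ref{time}.
\end{proof}

\begin{Col}\label{TR}
If $(\mathrm T_s)$ holds with $s\in(0,1)$, then $(\mathrm R_{s'})$ holds for all $s'<s$.
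\end{Col}

\begin{proof}
Since $\eta_\ell'$ has integral zero, $(\mathrm T_s)$ gives
\begin{equation}\label{d1g}
\|\partial_1\bar{\tilde g}\|_{U_r}\lesssim\ell^{s-1},\qquad\|(g,p)-(\bar g,\bar p)\|_{U_r}\lesssim\ell^s .
\end{equation}
Lemma~\ref{normal} and \eqref{dg}, with $k=\ell$ and $\rho=r$, now show that
\[
\|\Delta_{\ell e_2}(g,p)\|_{U_r}\lesssim\ell^{s-\delta}.
\]
It remains to recall that $Z$ is linear in $(g,p,f)$ with coefficients depending only on $x_1$.
\end{proof}

\subsection{Energy estimates on small squares}
In the next three lemmas we assume $(\mathrm R_s)$ for some $s\in[\frac13,1)$, and we put $\varsigma=1-s$.

Let $Q$ range over the squares $\rho(j+(0,1)^2)$, $j\in\mathbb Z^2$, that meet $U_r$. Call $Q$ a boundary square if it touches the flat side. Let $Q^*$ be the concentric square of side $5\rho$, intersected with the upper half-plane. Choose cut-offs $0\le\phi_Q\le1$, equal to one on $Q$, with $|\nabla\phi_Q|\lesssim\rho^{-1}$. We require that the support $Q'$ of $\phi_Q$ in the half-plane lie within distance $\rho/2$ of $Q$.

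\begin{Lemma}\label{local}
Let $|\xi|\le h\le\rho/2$ and $\Delta=\Delta_\xi$. If $\xi_2>0$, omit the boundary squares. There are numbers $\mathcal E_Q$ with
\[
\sum_Q\mathcal E_Q\lesssim h^{2s}(h/\rho)^{\varsigma}
\]
such that
\begin{equation}\label{supQ}
\sup_t\|\phi_Q\Delta(p,\beta)\|_2^2+\int_Q\cD(x,x+\xi)\,dx\lesssim\mathcal E_Q .
\end{equation}
Moreover, the pair $(\phi_Q\Delta p,\phi_Q\Delta\beta)$ satisfies \eqref{hyp} in $L^2$, with $\Omega\lesssim\mathcal E_Q$ and a uniform $C_0$.
\end{Lemma}

\begin{proof}
Let $F_Q(t)$ be the mean of $\nabla v$ over $Q^*$. By $(\mathrm R_s)$,
\[
\sum_Q\|\nabla v-F_Q\|_{Q^*}^2\lesssim\rho^{2s}.
\]
Put $c_Q=F_Q\xi$, except on Dirichlet boundary squares, where $c_Q=0$. On those squares $\xi$ is tangential and $v$ vanishes on the flat side. There, the trace and Poincar\'e inequalities for $v-F_Qx$ give $\|F_Qe_1\|_{Q^*}\lesssim\|\nabla v-F_Q\|_{Q^*}$. So in all cases
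\[
\|\Delta v-c_Q\|_{Q'}\lesssim h\|\nabla v-F_Q\|_{Q^*}.
\]
Define
\[
\mathcal E_Q=\rho^{-1}\|\Delta S\|_{Q'}\|\Delta v-c_Q\|_{Q'}+\|R\|_{Q'}\|\Delta Z\|_{Q'}+\|R\|_{Q'}^2 .
\]
By the Cauchy--Schwarz inequality, $\sum_Q\mathcal E_Q\lesssim h^{1+s}\rho^{s-1}$, as claimed.

Since $M$ is bounded and nonnegative,
\[
|\Delta p|^2+|\Delta\beta|^2\lesssim M\Delta Z\cdot\Delta Z+|R|^2,
\]
and the same holds for increments. Now \eqref{supQ} follows by integrating \eqref{E1} in time and applying Lemma~\ref{time} to its right-hand side. The last assertion follows from \eqref{E2}. Indeed, the sum of the error terms over non-overlapping intervals is $O(\mathcal E_Q)$, by the Cauchy--Schwarz inequality and $|\cdot|_\vv\lesssim|\cdot|_X$.
\end{proof}

\subsection{An improved bound for $\cD$}

\begin{Lemma}\label{diss}
With $\gamma=\varsigma^3/4$,
\[
\mathfrak D(h):=h^{-2}\iint_{x,x'\in U_r,\ |x-x'|\le h}\cD(x,x')\,dx\,dx'\lesssim h^{2s+\gamma}.
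\]
\end{Lemma}

\begin{proof}
Put $\rho=h^{1-\varsigma^2/4}$ and $\ell=h^{1-\varsigma/2}$, so that $h\ll\rho\ll\ell$. By symmetry we may assume $x'_2\ge x_2$. By Lemma~\ref{local}, the points with $x_2>\rho$ contribute $O(h^{2s}(h/\rho)^\varsigma)=O(h^{2s+\gamma})$.

For the boundary layer, fix $r'\in(r,1)$ and put
\[
F=\ell\,\partial_1\bar{\tilde g},\qquad N(y)=\|F\|_{U_{r',y}}.
\]
By \eqref{d1g}, $N(y)\lesssim\ell^s$. The function $F$ is the convolution of $\tilde g$ in $x_1$ with a kernel of bounded $L^1$ norm. So $(\mathrm R_s)$ gives $\|\Delta_{ye_2}F\|_{U_{r'}}\lesssim y^s$. Comparing the two halves of $U_{r',2y}$, we find
\[
\sqrt2\,N(y)\le N(2y)+Cy^s .
\]
We iterate this from $y=2\rho$ until $y$ is comparable to $\ell$. Since $s-\frac12\le\frac s2$,
\[
N(2\rho)\lesssim\rho^s\sum_{1\le2^j\lesssim\ell/\rho}2^{j(s-1/2)}\lesssim(\rho\ell)^{s/2}.
\]
Lemma~\ref{normal} therefore yields, for $0<k\le h$,
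\[
\int_{U_{r',\rho}}\mathcal C\,dx\lesssim\ell^{-\delta}\big(\ell^2+h^2\ell^{s-2}\rho^s\big).
\]
On the other hand, $\eta_\ell*\eta_\ell\gtrsim\ell^{-1}$ on $[-h,h]$. Hence
\[
\int_{-h}^h\int_{U_{r,\rho}}\cD(x,x+ae_1+ke_2)\,dx\,da\lesssim\ell\int_{U_{r',\rho}}\mathcal C\,dx .
\]
Integrating over $k\in(0,h)$, we see that the layer contributes at most a constant times
\[
\ell^{-\delta}\big(\ell^3h^{-1}+h\ell^{s-1}\rho^s\big)\le h^{2s-\delta}\big(h^{\varsigma/2}+h^{\varsigma^2/4}\big).
\]
Since $\gamma<\varsigma^2/4$, this is $O(h^{2s+\gamma})$ for small $\delta$.
\end{proof}

\subsection{The final estimate}

\begin{Lemma}\label{step}
Property $(\mathrm T_{s'})$ holds for every $s'<s+\varsigma^4/64$.
\end{Lemma}

\begin{proof}
Put $a=\gamma/8$, $\rho=h^{1-a}$, $k=h^{1+a}$ and $\Delta=\Delta_{he_1}$. Let $\mathsf MF(x)$ be the mean of $F$ over $x+(0,k)^2$. By $(\mathrm R_s)$, the numbers
\[
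\mathcal F_Q=\|(\mathrm{Id}-\mathsf M)\Delta(p,\beta)\|_{Q'}^2
\]
satisfy $\sum_Q\mathcal F_Q\lesssim k^{2s}$.

For each $Q$, we apply Lemma~\ref{coh} to the normalized area $\nu_Q$ on $Q^*$ and the map
\[
\Psi F=\phi_Q\,\mathsf M\Delta F\in L^2 .
\]
Denote the resulting paths by $w_Q$ and $z_Q$. Since $\|\mathsf MF\|_2\le k^{-1}\|F\|_1$, we can take $\Lambda\lesssim\rho^2/k$. By Lemma~\ref{diss},
\[
\sum_Q\Lambda^2\cD[\nu_Q]\lesssim(\rho/k)^2\,\mathfrak D(8\rho)\lesssim(\rho/k)^2\rho^{2s+\gamma}.
\]
The pair $(w_Q,z_Q)$ differs from $\phi_Q\Delta(p,\beta)$ by a path of squared $X$-norm at most $\mathcal F_Q$. By Lemma~\ref{local} and Young's inequality, it satisfies \eqref{hyp}, and
\[
\Omega+\sup_t\|w_Q\|_2^2+\sup_t\|z_Q\|_2^2\lesssim\mathcal E_Q+\mathcal F_Q .
\]
Finally, $V[\nu_Q]\lesssim\rho^{-\delta}$ by Lemma~\ref{acc}.

We sum the conclusion of Lemma~\ref{coh} over $Q$ and use the last inequality of Lemma~\ref{time}. After renaming $\delta$, this gives
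\[
\|\Delta p\|_{U_r}^2\lesssim\sum_Q\big(|w_Q|_X^2+\mathcal F_Q\big)
\lesssim h^{-\delta}\Big(h^{2s}(h/\rho)^\varsigma+k^{2s}+(\rho/k)^2\rho^{2s+\gamma}\Big).
\]
The three powers of $h$ in the bracket have the exponents
\[
2s+a\varsigma,\qquad 2s+2sa,\qquad 2s+a(4-2s-\gamma).
\]
Since $s\ge1/3$, each is at least $2s+a\varsigma=2s+\varsigma^4/32$. The lemma follows from \eqref{ptoZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $s_*$ be the supremum of those $s<1$ for which $(\mathrm R_s)$ holds. Lemma~\ref{tan} and Corollary~\ref{TR} give $s_*\ge1/2$. Lemma~\ref{step} and Corollary~\ref{TR}, with $s\uparrow s_*$, give
\[
s_*\ge s_*+(1-s_*)^4/64 .
\]
Thus $s_*=1$. Since $|\cdot|_\vv\lesssim|\cdot|_X$, the double integral in the theorem is finite for $Z$ on $U_r$, for every $s<1$. This property is preserved by the change of variables, by Lipschitz multipliers and by adding the data. A finite covering of $\overline{\mO'}$ completes the estimate. The assertion on $\int_0^T|\dot p|\,dt$ is contained in Lemma~\ref{acc}.
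\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Under these assumptions, \cite[Theorem~1.1]{BFS} gives
\[
\int_0^{T-\tau}\|\dot{\mathcal Y}(t+\tau)-\dot{\mathcal Y}(t)\|_2^2\,dt\lesssim\tau ,
\]
and the same follows for $\dot Z$. For $w=\Delta_\xi Z$ write
\[
\dot w(t)=\frac{w(t+\tau)-w(t)}\tau-\frac1\tau\int_0^\tau\big(\dot w(t+\tau')-\dot w(t)\big)\,d\tau',
\]
using backward differences instead on $(T/2,T)$. Every path satisfies
\[
\int_0^{T-\tau}|w(t+\tau)-w(t)|^2\,dt\le\tau|w|_\vv^2 .
\]
By $(\mathrm R_s)$, we get $\|\dot w\|_{L^2((0,T)\times U_r)}^2\lesssim|\xi|^{2s}/\tau+\tau$. Take $\tau=|\xi|^s$, with $s$ close to one.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

We take $T=\kappa=1$ and let $\mO$ coincide near $x_*$ with the upper half-plane. The notation of Sections 2 and 3 is no longer in force. Write
\[
\bA\tau=a_1\tau_D+a_2(\tau-\tau_D),\qquad a=\tfrac12(a_1+a_2)>0 .
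\]
A trace-free matrix $w$ is identified with the vector $(w_1,w_2)=\sqrt2(w_{11},w_{12})$. Put $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=\partial_\theta e_\theta$.

\subsection{Linearization at a rotating stress}
A \emph{profile} is a complex-valued function $F(y)$, $y>0$, which stands for $e^{ix_1}F(x_2)$. A prime or $\partial$ denotes the derivative in $y$. The Airy stress $\tau$ of a scalar profile $\psi$ is given by
\[
\tau_{11}=\psi'',\qquad\tau_{22}=-\psi,\qquad\tau_{12}=-i\psi' .
\]
If a symmetric profile $e$ satisfies
\[
\inc e:=e_{11}''-e_{22}-2ie_{12}'=0,
\]
then it is the strain of the displacement profile $(-ie_{11},\,e_{11}'-2ie_{12})$.

\begin{Lemma}\label{prof}
For every $\epsilon>0$ there are $\Theta>0$, scalar profiles $\psi,\zeta,\alpha$ and a trace-free profile $w$ with the following properties. They depend smoothly on $\theta\in[0,\Theta]$ with values in every $W^{l,2}(0,\infty)$. The profile $\psi$ satisfies $\psi=\psi'=0$ at $y=0$, and its Airy stress $\tau$ satisfies
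\begin{gather}
\tau_D-\hh w=\zeta e_\theta^\perp,\qquad \partial_\theta w=\alpha e_\theta,\qquad\inc(\bA\tau+w)=0,\label{lin}\\
\|\zeta|_{\theta=0}\|_{W^{1,2}}\le\epsilon,\qquad\big\|\tau'|_{\theta=\Theta}-\tau'|_{\theta=0}\big\|_{L^2}\ge2 .\label{growth}
\end{gather}
\end{Lemma}

\begin{proof}
\emph{Step 1: reduction to a recurrence.}
Let $L_n$ be the Laguerre polynomials. The functions $\varphi_n(y)=\sqrt2e^{-y}L_n(2y)$ are orthonormal in $L^2(0,\infty)$, and
\[
\varphi_n(0)=\sqrt2,\qquad\varphi_n'=-\varphi_n-2\sum_{j<n}\varphi_j .
\]
Hence $\psi_n=\varphi_{n+2}-2\varphi_{n+1}+\varphi_n$ satisfies $\psi_n(0)=\psi_n'(0)=0$ and
\[
(1+\partial)^2\psi_n=4\varphi_n,\qquad(1-\partial)^2\psi_n=4\varphi_{n+2}.
\]
We identify a power series $F=\sum_{n\ge0}F_nz^n$, whose coefficients decay exponentially, with the profile $\sum F_n\varphi_{2n}$. Such a profile lies in every $W^{l,2}$. From $(1-\partial)\varphi_n=2\sum_{j\le n}\varphi_j$ and $\|(1-\partial)F\|_2^2=\|F\|_{W^{1,2}}^2+|F|_{y=0}|^2$ we get the equivalence of norms
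\begin{equation}\label{tails}
\|F\|_{W^{1,2}}^2\simeq\sum_{n\ge0}|t_n(F)|^2,\qquad t_n(F):=\sum_{j\ge n}F_j .
\end{equation}
Put $F^\flat=(F-F_0)/z$. Since $(1+\partial)^2\varphi_{n+2}=(1-\partial)^2\varphi_n$ and $(1+\partial)\varphi_0=0$, we have $(1+\partial)^2F=(1-\partial)^2F^\flat$.

For a deviator write $w_\pm=w_1\pm iw_2$. A direct computation gives
\begin{gather*}
(\tau_D)_\pm=\tfrac1{\sqrt2}(1\pm\partial)^2\psi,\qquad\inc\bA\tau=a(1-\partial^2)^2\psi,\\
\inc w=\tfrac1{2\sqrt2}\big((1-\partial)^2w_++(1+\partial)^2w_-\big).
\end{gather*}
For power series $X$ and $\zeta$, take $\psi=\frac{\sqrt2}4\sum X_n\psi_{2n}$. Then $(\tau_D)_+=X$ and $(\tau_D)_-=zX$. The first equation of \eqref{lin} defines $w$:
\[
\hh w_+=X-ie^{i\theta}\zeta,\qquad\hh w_-=zX+ie^{-i\theta}\zeta .
\]
The third equation holds if $w_++w_-^\flat=-4aX$. The second holds, with a suitable $\alpha$, if $e^{-i\theta}\partial_\theta w_+=e^{i\theta}\partial_\theta w_-$. With $c=1+4a\hh>1$, these two conditions read
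\begin{equation}\label{Xz}
X=\frac i{1+c}\big(e^{i\theta}\zeta-e^{-i\theta}\zeta^\flat\big),\qquad
2i\,\partial_\theta\zeta=(e^{-i\theta}-e^{i\theta}z)\,\partial_\theta X .
\end{equation}
Substitute $\zeta_n=e^{2i(n-\mu)\theta}\eta_n$ with $\mu$ real. Then \eqref{Xz} reduces to
\begin{equation}\label{rec}
(n-\mu+\tfrac12)\eta_{n+1}+2c(n-\mu)\eta_n+(n-\mu-\tfrac12)\eta_{n-1}=0,\qquad n\ge0,
\end{equation}
where $\eta_{-1}$ is to be read as $\eta_0$ in the equation for $n=0$.

\emph{Step 2: the modes.}
Put $P(z)=2c+z+z^{-1}$. For a Laurent series $\eta$ near the unit circle, and all $n\in\mathbb Z$, the left-hand side of \eqref{rec} is the $n$-th coefficient of
\[
\mathcal L\eta=P^{1/2}(z\partial_z-\mu)(P^{1/2}\eta).
\]
Write $P^{-1/2}=\sum_{n\in\mathbb Z}q_nz^n$. The coefficients are even in $n$ and decay exponentially. The binomial series shows that $(-1)^nq_n>0$. Thus
\[
r_n:=q_n-q_{n+1}\neq0,\qquad b_n:=-r_nq_{n+1}>0 .
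\]
For $\mu>0$ not an integer, the series
\[
\eta=P^{-1/2}\sum_{n\in\mathbb Z}\frac{r_n}{n-\mu}z^n
\]
satisfies
\[
\mathcal L\eta=1-z^{-1},\qquad\eta_{-1}=-\sum_n\frac{b_n}{n-\mu}.
\]
Suppose that the last sum vanishes. For $n\le-2$ the recurrence is homogeneous, so $c|\eta_n|\le\max(|\eta_{n-1}|,|\eta_{n+1}|)$. Since $\eta_{-1}=0$ and $\eta_n\to0$ as $n\to-\infty$, all coefficients of negative index vanish. The equation for $n=-1$ then says that $(\mu+\frac12)\eta_0=1$. With this, the equation for $n=0$ is exactly \eqref{rec} with the convention stated there. So $\eta$ is a solution of \eqref{rec}.

Now take $\mu=j-\omega$, with $j$ a large integer and $0<\omega\le\frac12$. Uniformly in $\omega$,
\[
\sum_n\frac{b_n}{n-\mu}=\frac{b_j}\omega-\frac1j\Big(\sum_nb_n+o(1)\Big).
\]
Hence there is a root $\omega_j$ with $0<\omega_j\le Cjb_j$. Multiply the corresponding $\eta$ by $\omega_j/r_j$, which is $O(j|q_{j+1}|)$ and tends to zero. We obtain solutions of \eqref{Xz} of the form
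\begin{equation}\label{modes}
\zeta^{(j)}=e^{2i\omega_j\theta}\,z^jP(e^{2i\theta}z)^{-1/2}+o(1),\qquad j\to\infty .
\end{equation}
The remainder tends to zero uniformly in $\theta$ and in a fixed annulus around the unit circle. In particular, its tail sums $(t_n)_{n\ge0}$ tend to zero in $\ell^2$.

\emph{Step 3: two modes drift out of phase.}
The numbers $\omega_j$ are positive and tend to zero. So $\omega_j\ne\omega_{j+1}$ for arbitrarily large $j$. For such $j$ take $\zeta=\zeta^{(j)}-\zeta^{(j+1)}$.

At $\theta=0$, the main term of $\zeta$ is $z^j(1-z)P^{-1/2}$. Its tail sums are $-q_{n-1-j}$. By \eqref{tails}, $\|\zeta\|_{W^{1,2}}\le C$ independently of $j$. The same holds for $X$, since $t_n(\zeta-\zeta^\flat)=\zeta_n$.

The difference $\omega_j-\omega_{j+1}$ is small and nonzero. We can therefore choose $\Theta\in\frac\pi2+\pi\mathbb N$ so that
\[
\varkappa:=e^{2i\omega_j\Theta}-e^{2i\omega_{j+1}\Theta}
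\]
has modulus at least one. At $\theta=\Theta$, \eqref{modes} gives
\[
t_n(\zeta)=\varkappa P(-1)^{-1/2}+o(1)\qquad\text{uniformly for }0\le n\le j/2 .
\]
By \eqref{Xz}, at this angle $|t_n(X)|=|t_n(\zeta)+t_{n+1}(\zeta)|/(1+c)$. So $\|X\|_{W^{1,2}}$ is at least a constant times $\sqrt j$, while $\|X\|_{L^2}$ remains bounded. Since $(\tau_D)_+=X$, we obtain \eqref{growth} by multiplying the solution by a small constant and taking $j$ large.
\end{proof}

\subsection{The nonlinear problem}
We place high-frequency copies of these profiles in small disjoint discs and absorb all errors into the data.

\begin{Lemma}\label{block}
Let $\mathcal B$ be a small disc centred on the segment, and let $l\in\mathbb N$. There are smooth fields $v,\tau,p,\beta$ on $[0,1]\times\overline\mO$, supported in $\mathcal B$ and vanishing at $t=0$, with the following properties.
\begin{enumerate}
\item $\operatorname{div}\tau=0$, and the traction of $\tau$ vanishes on $\partial\mO$.
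\item $|\beta|\le1$ and $\dot p=\lambda\beta$, where $\lambda\ge0$ and $\lambda(1-|\beta|)=0$.
\item The fields
\[
\mathsf e=\bA\tau+p-\eps(v),\qquad\mathsf f=\beta+\hh p-\tau_D
\]
have norm at most $2^{-l}$ in $\mathcal C^l([0,1];W^{1,2})$. The triple $(v,\tau,p)$ has norm at most $2^{-l}$ in $\mathcal C^1([0,1];W^{1,2}\times L^2\times L^2)$.
\item $\|\nabla\tau(t)\|_2\ge1$ for $t\ge3/4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a smooth function $0\le\varrho(t)\le1$ that vanishes near $0$ and equals one for $t\ge1/4$. Fix also a smooth $\omega(t)\ge0$, supported in $(\frac14,1)$ and equal to one on $[\frac12,\frac34]$. Take the profiles of Lemma~\ref{prof}, with $\epsilon$ to be chosen, and mark them with a hat. Let $\hat v$ be the displacement profile of $\bA\hat\tau+\hat w$. Choose a smooth function $\theta(t)\in[0,\Theta]$, equal to $0$ for $t\le1/2$ and to $\Theta$ for $t\ge3/4$. Profiles are evaluated at $\theta(t)$, and a superscript $0$ means evaluation at $\theta=0$.

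Points of the plane have zero $W^{1,2}$ capacity. So there is $\chi_0\in\mathcal C_c^\infty(\mathcal B)$, with $0\le\chi_0\le1$ and $\chi_0=1$ near the centre, such that
\[
\|\varrho\chi_0e_\theta\|_{\mathcal C^l([0,1];W^{1,2})}\le\epsilon .
\]
Choose a smooth $\chi_1\ge0$, supported in $\{\chi_0=1\}$ and equal to one near the centre. Then choose a smooth $\chi$, supported in $\{\chi_1=1\}$, with $\int\chi(x_1,0)^2\,dx_1=1$.

For a profile $F$ and a large frequency $k$, put
\[
\{F\}=k^{-1/2}\chi(x)\operatorname{Re}\big(e^{ikx_1}F(kx_2)\big).
\]
As $k\to\infty$, we have $\|\{F\}\|_\infty=O(k^{-1/2})$ and $\|\{F\}\|_2=O(k^{-1})$, and
\begin{equation}\label{wkb}
\|\partial_1\{F\}\|_2^2\to\tfrac12\|F\|_{L^2}^2,\qquad\|\partial_2\{F\}\|_2^2\to\tfrac12\|F'\|_{L^2}^2 .
\end{equation}
Define
\[
\beta=\varrho\chi_0\,e_{\theta+\{\hat\zeta\}},\qquad
\lambda=k^{-1/4}\omega\chi_1+\dot\theta\{\hat\alpha\},\qquad p=\int_0^t\lambda\beta .
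\]
Put $v=k^{-1}\{\hat v-\hat v^0\}$, and let $\tau$ be the Airy stress of $k^{-2}\{\hat\psi-\hat\psi^0\}$. This function vanishes on the boundary together with its gradient, so (1) holds. For large $k$ we have $\lambda\ge0$, and $\lambda$ vanishes unless $\varrho\chi_0=1$. So (2) holds.

Let $o(1)$ denote terms that tend to zero in $\mathcal C^l([0,1];W^{1,2})$ as $k\to\infty$. Terms quadratic in the oscillations are $O(k^{-1/2})$ in this norm. The terms of $\tau$ and $\eps(v)$ in which a derivative falls on $\chi$ are $O(k^{-1})$. Using $\partial_\theta\hat w=\hat\alpha e_\theta$, we get
\begin{align*}
\beta&=\varrho\chi_0e_\theta+\varrho\{\hat\zeta e_\theta^\perp\}+o(1),&p&=\{\hat w-\hat w^0\}+o(1),\\
\tau&=\{\hat\tau-\hat\tau^0\}+o(1),&\eps(v)&=\bA\tau+p+o(1).
\end{align*}
Thus $\mathsf e=o(1)$. By the first equation of \eqref{lin}, and because $\varrho=1$ whenever $\theta\ne0$,
\[
\mathsf f=\varrho\chi_0e_\theta+\varrho\{\hat\zeta^0e_0^\perp\}+o(1).
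\]
By \eqref{growth} and \eqref{wkb}, the norm of $\mathsf f$ is at most $C_l\,\epsilon+o(1)$, where $C_l$ depends only on $\varrho$ and $l$. The triple $(v,\tau,p)$ tends to zero in the weaker norm of (3). Finally, \eqref{growth} and \eqref{wkb} give $\liminf_k\|\partial_2\tau(t)\|_2\ge\sqrt2$ for $t\ge3/4$. Choosing first $\epsilon$ small and then $k$ large proves (3) and (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Lemma~\ref{block} in disjoint discs $\mathcal B_l$, $l\ge1$, shrinking to $x_*$. Add the resulting fields and keep the same letters for the sums. Then $\mathsf e,\mathsf f\in\mathcal C^\infty([0,1];W^{1,2})$. The flow rule (2) persists because the supports are disjoint.

In complex notation, the operator $u\mapsto\eps(u)_D$ is a constant multiple of $\partial_{\bar z}$. A linear extension operator followed by the Cauchy transform therefore gives $u_0\in\mathcal C^\infty([0,1];W^{2,2}(\mO))$ with $u_0(0)=0$ and
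\[
\eps(u_0)_D=a_1\mathsf f+\mathsf e_D .
\]
Put $\sigma_0=\bA^{-1}(\eps(u_0)-\mathsf e)$, so that $\sigma_{0D}=\mathsf f$. The fields $u=u_0+v$ and $\sigma=\sigma_0+\tau$ satisfy
\[
\eps(u)=\bA\sigma+p,\qquad\sigma_D-\hh p=\beta .
\]
Also $v\in\mathcal V$, and $\tau$ is in equilibrium with zero loads. Hence $(u,\sigma,p)$ is the solution for the data $(\sigma_0,u_0)$. For $t\ge3/4$ we have $\|\nabla\tau(t)\|_{L^2(\mO\cap\mathcal B_l)}\ge1$ for every $l$, whereas $\sigma_0(t)\in W^{1,2}(\mO)$. So $\sigma(t)$ does not belong to $W^{1,2}$ in any neighbourhood of $x_*$.
\end{proof}

\end{document}
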